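\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Local cohomology of section rings]{The Hochster decomposition for section rings: a sharp criterion and the module structure}
\author{Claude}
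\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brun, Bruns and R\"omer decomposed the local cohomology of the ring of sections of a sheaf on a finite poset as a vector space, assuming Cohen-Macaulay stalks of increasing dimension. We replace these assumptions by the vanishing of certain boundary maps, and show that no weaker local condition suffices. Whenever the condition holds we compute the local cohomology as a module: it is a tensor product over an algebra built from the cohomology of intervals. For rings without a field, and posets with torsion-free intervals, the formula acquires a Tor term. We also prove a depth formula that needs neither a field nor Cohen-Macaulay stalks.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the local cohomology of a ring that is glued from simpler rings along a finite poset. We begin with a consequence for face rings.

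Let $K$ be a field and $\Sigma$ a rational pointed fan in $\R^d$. For every cone $\sigma\in\Sigma$ choose an affine monoid $Q_\sigma\subseteq\Z^d$ that generates $\sigma$, in such a way that $Q_\tau=Q_\sigma\cap\tau$ for the faces $\tau$ of $\sigma$. The \emph{toric face ring} is the inverse limit of the algebras $K[Q_\sigma]$ under the face projections. If the monoids are normal, its local cohomology is, as a graded vector space, a direct sum of the modules $H^q_\mm(K[Q_\sigma])$, with multiplicities given by the cohomology of links. For Stanley-Reisner rings this is Hochster's formula \cite[Theorem 5.3.8]{BH}. We allow arbitrary monoids. For a complete fan we show that the decomposition holds if and only if, for every $\sigma$, the projection of $K[Q_\sigma]$ onto the face ring of the boundary of $\sigma$ induces zero in local cohomology.

In general, let $P$ be a finite poset whose open sets are the lower sets. Let $T$ be a sheaf of $K$-algebras on $P$, let $I$ be an ideal of $R=H^0(P,T)$, and put $d_x=\dim T_x$. Brun, Bruns and R\"omer \cite[Theorem 1.1]{BBR} assume:
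\begin{itemize}
\item[(H1)] $R$ is Noetherian and $H^i(P,T)=0$ for $i>0$;
\item[(H2)] $H^q_I(T_x)=0$ for $q\ne d_x$;
\item[(H3)] $d_x<d_y$ whenever $x<y$.
\end{itemize}
They obtain an isomorphism of $K$-vector spaces
\begin{equation}\label{hochster}
H^i_I(R)\cong\bigoplus_{x\in P}\ \bigoplus_{q}\ \rH^{i-q-1}(P_{>x};K)\otimes_K H^q_I(T_x),
\end{equation}
in which only $q=d_x$ contributes. Here $P_{>x}=\{y\in P: y>x\}$.

To state our result, suppose for the moment that $T$ is flasque. Each stalk then maps onto its \emph{boundary} $T_{\partial y}=\lim_{x<y}T_x$, and we let $J_y$ be the kernel. The surjection induces the \emph{boundary map}
\[
\beta_y\colon H^*_I(T_y)\to H^*_I(T_{\partial y}).
\]
Consider the graded vector spaces
\begin{gather*}
A=\bigoplus_{x}Ke_x\oplus\bigoplus_{x<y}\rH^{*-2}((x,y);K),\\
V=\bigoplus_x\rH^{*-1}(P_{>x};K),\qquad W=\bigoplus_y H^*_I(J_y).
\end{gather*}
The first is the Ext algebra of the skyscraper sheaves. It acts on $V$ from the left and on the $R$-module $W$ from the right. Both $A$ and $V$ depend only on the poset, and the summand $H^*_I(J_y)$ depends only on the sheaf near $y$. Section \ref{prere} defines $\beta_y$ and $W$ for all sheaves, together with a natural map $\mu\colon W\otimes_AV\to H^*_I(R)$ when (H1) holds.

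\begin{thm}\label{intro1}
Assume {\rm(H1)}, and assume that $\beta_y=0$ for all $y\in P$. Then
\[
\mu\colon W\otimes_AV\to \bigoplus_i H^i_I(R)
\]
is an isomorphism of $R$-modules, and the decomposition \eqref{hochster} holds. If $T$ and $I$ are $\Z^d$-graded, so are both isomorphisms.

Conversely, if $T$ is flasque and $\mu$ is bijective for the restriction of $T$ to every open subset, then $\beta_y=0$ for all $y$.
\end{thm}

Conditions (H2) and (H3) imply that the boundary maps vanish, and so do several conditions that allow stalks far from Cohen-Macaulay (Proposition \ref{suff}). The vanishing cannot be weakened even if one asks only for \eqref{hochster}. In the graded case it is forced by \eqref{hochster} for the rings $T_y\times_{T_{\partial y}}T_y$, and for posets such as those of complete fans it is forced by \eqref{hochster} for $R$ alone (Theorem \ref{sharp}). Under (H2) and (H3) we give a second description of the module structure. It uses only the stalks, and it decides when \eqref{hochster} can be chosen $R$-linear (Theorem \ref{strand} and Corollary \ref{linear}).

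For rings without a field the decomposition \eqref{hochster} is false, even up to a filtration (Example \ref{mixed}). The tensor product formula survives with one correction term.

\begin{thm}\label{intro2}
Let $T$ be a sheaf of commutative rings satisfying {\rm(H1)}, with $\beta_y=0$ for all $y$. Suppose that the intervals $(x,y)$ with $x,y\in P$ have torsion-free integral homology. Form $A$ and $V$ with integer coefficients. Then there is a natural exact sequence of $R$-modules
\[
0\to (W\otimes_AV)^i\to H^i_I(R)\to\Tor_1^A(W,V)^{i+1}\to0 .
\]
\end{thm}

Nothing is assumed about the posets $P_{>x}$, so the theorem applies to the face poset of every fan and every simplicial complex. We do not obtain such a formula when the ring contains no field and the intervals have torsion. Our depth formula (Theorem \ref{depth}) does cover that case. It extends the Cohen-Macaulay criteria of Yuzvinsky \cite{Yu} and \cite[Theorem 1.2]{BBR} to arbitrary local rings and to stalks that are not Cohen-Macaulay.

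The closest later work is that of \`Alvarez Montaner, Boix and Zarzuela \cite{ABZ}. They treat inverse systems of modules and more general functors over a field. They assume that each stalk has a single nonzero cohomology module and that there are no nonzero homomorphisms between these modules. They obtain \eqref{hochster} from a filtration by submodules, and they study its extension problems in the spirit of Gr\"abe \cite{Gr}. For local cohomology their hypotheses are a special case of Proposition \ref{suff}(ii). Toric face rings are studied with the help of their fine grading in \cite{IR,Ng}. Sancho de Salas and Torres Sancho \cite{ST} treat squarefree modules over any coefficient ring, including the module structure. Hochster and Strahan \cite{HS} compute the local cohomology of Stanley-Reisner rings in which one variable is replaced by a uniformizer.

Several of our tools come from elsewhere. The description of $A$ by intervals is due to Cibils \cite{Ci}. The condition $\beta_y=0$ is an algebraic counterpart of the null-homotopy hypotheses in the wedge decompositions of \cite{ZZ,BWW}. Proposition \ref{uct} is a standard universal coefficient argument, compare \cite{Ch}. Theorem \ref{strand} is modelled on Yanagawa's description \cite{Ya} of Ext modules of squarefree modules by linear strands.

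Section \ref{prere} fixes the notation and Section \ref{examples} gives examples. The general theorems are stated in Section \ref{results} and applied in Section \ref{applications}. Section \ref{homalg} develops the homological algebra, and Section \ref{loco} contains the proofs of the theorems.

\section{Prerequisites}\label{prere}

Throughout, $P$ is a finite poset, $\Lambda$ is a principal ideal domain, $R$ is a commutative Noetherian $\Lambda$-algebra and $I$ is an ideal of $R$. We write $K$ for $\Lambda$ when it is a field. The cohomology of a poset is that of its order complex, with $\rH^{-1}(\emptyset;N)=N$.

An \emph{$RP$-module} $M$ is a family of $R$-modules $M_x$ with compatible maps $M_{xy}\colon M_y\to M_x$ for $x\le y$. This is the same as a sheaf on $P$, and $H^0(P,M)=\lim M$; see \cite[Section 6]{BBR}. We call $M$ \emph{acyclic} if $H^i(P,M)=0$ for $i>0$. It is flasque if and only if all maps $M_y\to M_{\partial y}=\lim_{x<y}M_x$ are surjective, since sections can be extended one point at a time. A flasque module is acyclic on every open set.

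For a convex subset $Q\subseteq P$ let $\Lambda_Q$ have stalk $\Lambda$ on $Q$ and $0$ elsewhere, with identity maps inside $Q$. Put $S_x=\Lambda_{\{x\}}$. The module $\Lambda_{P_{\le x}}$ is projective and represents the stalk at $x$. For $U$ open, $\Lambda_U$ has the finite projective resolution whose $n$-th term is the sum of the modules $\Lambda_{P_{\le x_0}}$ over all chains $x_0<\dots<x_n$ in $U$.

Let $D$ be the derived category of $\Lambda P$-modules, and write $[X,Y]=\bigoplus_n\Hom_D(X,Y[n])$. For $U$ open we have $H^*(U,X)=[\Lambda_U,X]$. The resolution above gives
\begin{equation}\label{sky}
H^n(U,S_x\otimes_\Lambda N)=\rH^{n-1}(U_{>x};N)
\end{equation}
for $x\in U$ and every $\Lambda$-module $N$. The sequence $0\to\Lambda_{P_{<y}}\to\Lambda_{P_{\le y}}\to S_y\to0$ induces a long exact sequence
\begin{equation}\label{les}
\cdots\to[S_y,X]^q\xrightarrow{\rho_y}H^q(X_y)\xrightarrow{\beta_y}H^q(P_{<y},X)\to[S_y,X]^{q+1}\to\cdots
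\end{equation}
which defines the boundary map $\beta_y$ of $X$.

With $S=\bigoplus_xS_x$, put
\[
A=[S,S],\qquad V=[\Lambda_P,S],\qquad W(X)=[S,X].
\]
Composition makes $A$ a graded algebra, $V$ a left $A$-module and $W(X)$ a right $A$-module. It also defines a natural map
\[
\mu_X\colon W(X)\otimes_AV\to H^*(P,X),\qquad w\otimes v\mapsto w\circ v .
\]
All $A$-modules below are graded, and superscripts refer to this grading. Let $e_x\in A$ be the projection onto $S_x$, and put $V_x=e_xV$. By \eqref{sky} and \eqref{les},
\[
V_x^j=\rH^{j-1}(P_{>x};\Lambda),\qquad e_xAe_y=[S_y,S_x]=\rH^{*-2}((x,y);\Lambda)\quad(x<y).
\]
Moreover $e_xAe_x=\Lambda$, and $e_xAe_y=0$ unless $x\le y$. Hence $A_+=\bigoplus_{x<y}e_xAe_y$ is a nilpotent ideal with $A/A_+=\prod_{x\in P}\Lambda$.

If $y$ covers $x$, then $e_xAe_y$ is generated by the class of the extension $0\to S_x\to\Lambda_{\{x,y\}}\to S_y\to0$. This class acts on $V$ by the connecting homomorphism
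\[
\delta_{xy}\colon V_y^j\to V_x^{j+1}.
\]
Up to sign, $\delta_{xy}$ is induced by the map of cochains that sends the dual of a chain $c$ in $P_{>y}$ to the dual of the chain $\{y\}\cup c$ in $P_{>x}$.

Let $\check C$ be the \v Cech complex on a finite set of generators of $I$. For a bounded complex $N$ of $R$-modules put $H^*_I(N)=H^*(\check C\otimes_RN)$. For an $RP$-module $M$ put
\[
H^*_I(U,M)=H^*(U,\check C\otimes_RM),\qquad W=W(\check C\otimes_RM).
\]
The maps $\mu$ and $\beta_y$ of $M$ are by definition those of $\check C\otimes_RM$. Since $\check C$ consists of flat modules, $H^*_I(P,M)=H^*_I(\lim M)$ if $M$ is acyclic. If $M$ is flasque, then likewise $H^*_I(P_{<y},M)=H^*_I(M_{\partial y})$ and $We_y=H^*_I(J_y)$, where $J_y$ is the kernel of $M_y\to M_{\partial y}$. This agrees with the introduction.

\section{Examples of $RP$-algebras}\label{examples}

An \emph{$RP$-algebra} is an $RP$-module consisting of $R$-algebras and algebra homomorphisms. We use that $\Lambda_{P_{\ge x}}\otimes_\Lambda N$ is flasque with limit $N$, and that direct sums and extensions of flasque modules are flasque.

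\begin{ex}[Toric face rings]\label{toric}
Let $\Sigma$ and $Q_\sigma$ be as in the introduction, let $P$ be the face poset of $\Sigma$, and put $T_\sigma=K[Q_\sigma]$. Each nonzero $\Z^d$-homogeneous component of $T$ has the form $K_{P_{\ge\tau}}$, so $T$ is flasque. The ideal $J_\sigma$ is spanned by the monomials in the relative interior of $\sigma$. Stanley-Reisner rings are the case of fans of coordinate cones with free monoids.
\end{ex}

The next example shows that the local cohomology of the stalks, with all its restriction maps, does not in general determine the Hilbert function of $H^i_I(\lim T)$.

\begin{ex}\label{nonformal}
Let $P$ consist of elements $o<a,b<y_1,y_2$. Let $B=K[s,u,t,v]/((s,u)\cap(t,v))$ be the Stanley-Reisner ring of two disjoint edges $\{s,u\}$ and $\{t,v\}$. Define two flasque $\Z$-graded sheaves $T$ and $T'$. Both have stalk $B$ at $y_1$ and $y_2$, stalk $K[s]$ at $a$, and stalk $K$ at $o$. We put $T_b=K[t]$ and $T'_b=K[u]$. All maps are the projections, and $I=\mm$ is the graded maximal ideal.

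We have $H^0_\mm(B)=0$, and $H^1_\mm(B)=K$ lies in degree $0$, while $H^1_\mm(K[s])$ lies in negative degrees. So for both sheaves every restriction map induces zero in local cohomology. For $i=1$ the right side of \eqref{hochster} is $K^2$ in both cases.

The ring $\lim T$ is the Stanley-Reisner ring of two disjoint paths. Hence $H^1_\mm(\lim T)=K$, and \eqref{hochster} fails. For $T'$, the map from $B$ to its boundary $K[s,u]/(su)$ factors through $K[s,u]$. The last two rings are Cohen-Macaulay of different dimensions, so $\beta_{y_1}=\beta_{y_2}=0$. The other boundary maps vanish too, and Theorem \ref{intro1} gives $H^1_\mm(\lim T')=K^2$.
\end{ex}

The rings in the last example are of the type studied in \cite{HS}, where the projective plane also serves as a test case.

\begin{ex}[Mixed characteristic]\label{mixed}
Let $\Gamma$ triangulate the real projective plane, let $\Delta$ be its suspension with new vertices $v_0,v_1$, and let $P$ be the face poset of $\Delta$. Put $R=\Z[x_v:v\ne v_0]$ with its fine grading, $x_{v_0}=2$, $I=(x_v: v\in\Delta)$ and $T_\sigma=R/(x_v:v\notin\sigma)$. Then (H2) and (H3) hold with $d_\sigma=|\sigma|$.

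In a degree with support $\tau$, the sheaf $T$ is an extension of $\F_2$ on the faces containing $\tau$ by $2\Z$ on the faces containing $\tau\cup\{v_0\}$. Thus $T$ is flasque, and $\lim T=\Z[\Gamma]\otimes_\Z\Z[u]/(2u)$ with $u=x_{v_1}$.

The degree zero part of $\check C\otimes_R\lim T$ is the tensor product of three complexes: the reduced cochain complex of $\Gamma$ shifted by one, $\Z\to\F_2$, and $\Z\to\Z[1/2]$. The first is quasi-isomorphic to $\Z/2$ in degree $3$, the second to $\Z$, and the first and third are flat. Therefore $H^i_I(\lim T)_0$ is $\Z/2$ for $i=3$ and zero otherwise. However, the empty face contributes $\rH^3(\Delta;\F_2)\neq0$ in degree zero to
\[
\bigoplus_\sigma\rH^{4-d_\sigma-1}\bigl(P_{>\sigma};H^{d_\sigma}_I(T_\sigma)\bigr).
\]
So this module is not an associated graded module of $H^4_I(\lim T)$.
\end{ex}

\section{Decomposition results}\label{results}

The four theorems of this section are proved in Section \ref{loco}. The first is our general formula.

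\begin{thm}\label{main}
Let $M$ be an $RP$-module. Assume:
\begin{enumerate}
\item $\beta_y=0$ for every $y\in P$;
\item the homology of $(x,y)$ with coefficients in $\Lambda$ is free for all $x<y$ in $P$.
\end{enumerate}
Then there is a natural exact sequence of $R$-modules
\[
0\to(W\otimes_AV)^i\xrightarrow{\ \mu\ }H^i_I(P,M)\to\Tor_1^A(W,V)^{i+1}\to0 .
\]
If all $V_x$ are free over $\Lambda$, then $\mu$ is bijective, and $H^i_I(P,M)$ has a filtration by $R$-submodules whose quotients are
\[
\bigoplus_q\rH^{i-q-1}(P_{>x};\Lambda)\otimes_\Lambda H^q_I(M_x),\qquad x\in P.
\]
If $R$, $I$ and $M$ are $\Z^d$-graded, with $\Lambda$ in degree zero, then the maps and the filtration are homogeneous.
\end{thm}

Over a field the freeness conditions are automatic and the filtration splits $K$-linearly. Taking $R=\lim T$ we obtain the first part of Theorem \ref{intro1} and, with $\Lambda=\Z$, Theorem \ref{intro2}.

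For the converse we need some terminology. An object of $D$ is \emph{split} if it is isomorphic to a direct sum of shifts of the modules $S_x$. The proof in \cite[Section 8]{BBR} proceeds by showing that the local cohomology complex is split. We say that a graded $RP$-module $M$ has a \emph{Hochster decomposition} if for all $i$ there is an isomorphism of graded vector spaces
\[
H^i_I(P,M)\cong\bigoplus_{x,q}\rH^{i-q-1}(P_{>x};K)\otimes_KH^q_I(M_x).
\]
The \emph{double} of $M$ at $y$ lives on the poset obtained from $P_{<y}$ by adding two incomparable elements $y',y''$ above all others. It has stalk $M_y$ at both, and its limit is $M_y\times_{M_{\partial y}}M_y$.

\begin{thm}\label{sharp}
Let $\Lambda=K$ be a field and $M$ an $RP$-module. The following are equivalent:
\begin{enumerate}
\item $\beta_y=0$ for every $y\in P$;
\item $W$ is a projective $A$-module;
\item $\check C\otimes_RM$ is split;
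\item the map $\mu$ of $M|_U$ is bijective for every open set $U\subseteq P$.
\end{enumerate}
Suppose that $R$, $I$ and $M$ are $\Z^d$-graded and that the homogeneous components of all $H^q_I(M_x)$ have finite dimension. Then the conditions are also equivalent to:
\begin{enumerate}
\item[(v)] the double of $M$ at every $y\in P$ has a Hochster decomposition.
\end{enumerate}
If moreover $V$ is a faithful $A$-module, they are equivalent to:
\begin{enumerate}
\item[(vi)] $M$ has a Hochster decomposition.
\end{enumerate}
\end{thm}

This completes Theorem \ref{intro1}. A hypothesis that is checked separately on each neighborhood $P_{\le y}$, as (H2) and (H3) are, passes to the doubles. By (v), every such hypothesis that guarantees the graded decomposition implies (i). Some assumption on $P$ is needed in (vi), because the decomposition is trivially true when $P$ has a greatest element.

\begin{rem}
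Acyclicity is needed only to identify $H^*_I(P,M)$ with $H^*_I(\lim M)$, and for this it is necessary. Let $R$ be local with residue field $k$, let $I\ne R$, and let the stalks be finitely generated. Let $N$ be the cone of the map from $\lim M$ to the complex that computes $H^*(P,M)$. If $H^*_I(N)=0$, then $k\otimes^L_RN\simeq k\otimes^L_R(\check C\otimes_R N)\simeq0$. By Nakayama's lemma $N$ is exact, so $M$ is acyclic.
\end{rem}

Under (H2) and (H3) the module structure can be read off from the stalks themselves.

\begin{thm}\label{strand}
Let $\Lambda=K$ be a field and $M$ an $RP$-module. Let $d_x$ be integers such that $H^q_I(M_x)=0$ for $q\ne d_x$, and $d_x<d_y$ for $x<y$. The modules
\[
L_i^j=\bigoplus_{d_x=i-j}\rH^{j-1}(P_{>x};K)\otimes_KM_x
\]
and the maps $\delta_{xy}\otimes M_{xy}$, for $x<y$ with $d_y=d_x+1$, form a complex $L_i$. We have $H^n_I(L_i)=0$ for $n\ne i$, and there is a natural isomorphism of $R$-modules
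\[
H^i_I(P,M)\cong H^i_I(L_i).
\]
\end{thm}

The last theorem assumes nothing about the boundary maps or about torsion.

\begin{thm}\label{depth}
Let $(R,\mm,k)$ be a Noetherian local ring, and let $M$ be an acyclic $RP$-module on a nonempty poset. Suppose that the stalks are nonzero and finitely generated, and that $\depth M_x<\depth M_y$ for $x<y$. Then
\[
\depth(\lim M)=\min\{\depth M_x+j+1: x\in P,\ \rH^j(P_{>x};k)\ne0\}.
\]
In particular, $\lim M$ is Cohen-Macaulay if and only if $\rH^j(P_{>x};k)=0$ for all $x$ and all $j<\dim(\lim M)-\depth M_x-1$.
\end{thm}

\section{Applications}\label{applications}

We first list conditions under which the boundary maps vanish. The case $t_x=c_x=d_x$ of the first one is (H2) and (H3).

\begin{prop}\label{suff}
Each of the following implies $\beta_y=0$ for all $y\in P$.
\begin{enumerate}
\item There are integers $t_x\le c_x$ such that $H^q_I(M_x)=0$ for $q\notin[t_x,c_x]$, and $c_x<t_y$ for $x<y$.
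\item $\Lambda=K$ is a field, and $\Hom_R(H^a_I(M_y),H^b_I(M_x))=0$ whenever $x<y$ and $\rH^{a-b-1}((x,y);K)\ne0$.
\item $\bb_yH^q_I(M_y)=H^q_I(M_y)$ for all $y$ and $q$, where $\bb_y=\bigcap_{x<y}\Ann M_x$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On $P_{<y}$ the complex $\check C\otimes_RM$ is an iterated extension of the objects $S_x\otimes_\Lambda H^b_I(M_x)[-b]$ with $x<y$ and $b\le c_x$. By \eqref{sky} such an object has $a$-th cohomology $\rH^{a-b-1}((x,y);H^b_I(M_x))$. A chain in $(x,y)$ has at most $t_y-c_x-1$ elements, so this group vanishes for $a\ge t_y$. Thus in every degree the source or the target of $\beta_y$ is zero.

(ii) By induction we may assume that $\beta_x=0$ for $x<y$. Theorem \ref{main}, applied to $P_{<y}$, filters $H^a_I(P_{<y},M)$ with quotients $\bigoplus_b\rH^{a-b-1}((x,y);K)\otimes_K H^b_I(M_x)$. None of these receives a nonzero homomorphism from $H^a_I(M_y)$.

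(iii) The ideal $\bb_y$ annihilates the target of the $R$-linear map $\beta_y$.
\end{proof}

Let $(R,\mm)$ be local, $I=\mm$, and let the stalks be finitely generated and nonzero. Then (i) holds if $\dim M_x<\depth M_y$ for $x<y$. Condition (iii) holds if no attached prime of any $H^q_\mm(M_y)$ lies in the support of a stalk below $y$. The following instance of (iii) has stalks that need not be Cohen-Macaulay.

\begin{cor}
Let $(R,\mm)$ be a Noetherian local ring of characteristic $p$. Let $f_1,\dots,f_n\in\mm$ be a regular sequence such that $R/(f_1,\dots,f_n)$ is $F$-pure. For a simplicial complex $\Delta$ on $\{1,\dots,n\}$ put
\[
R_\Delta=R/\bigl(\textstyle\prod_{v\in\tau}f_v:\tau\notin\Delta\bigr),\qquad T_\sigma=R/(f_v:v\notin\sigma).
\]
Then $H^*_\mm(R_\Delta)\cong W\otimes_AV$, and $H^i_\mm(R_\Delta)$ has a filtration with quotients $\bigoplus_q\rH^{i-q-1}(\lk_\Delta\sigma;\F_p)\otimes H^q_\mm(T_\sigma)$ for $\sigma\in\Delta$.
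\end{cor}

\begin{proof}
The ring $R$ is flat over the polynomial ring $\F_p[f_1,\dots,f_n]$ by \cite{Ha1}. So $T$ is a flat base change of the Stanley-Reisner sheaf, and it is flasque with limit $R_\Delta$.

An $F$-pure local ring is $F$-full \cite{Ma,MQ}. Ma and Quy \cite{MQ} prove the following: if $f$ is a nonzerodivisor in the maximal ideal of a local ring $B$ and $B/fB$ is $F$-full, then $B$ is $F$-full and $f$ acts surjectively on every $H^q_\mm(B)$. By induction on $|\sigma|$, every $T_\sigma$ is $F$-full and $f_v$ acts surjectively on $H^q_\mm(T_\sigma)$ for $v\in\sigma$. Since $\prod_{v\in\sigma}f_v\in\bb_\sigma$, Proposition \ref{suff}(iii) and Theorem \ref{main} apply.
\end{proof}

Next we prove the statement from the beginning of the paper.

\begin{cor}\label{complete}
Let $\Sigma$ be a complete rational pointed fan in $\R^d$ and $T$ the sheaf of Example \ref{toric}, with arbitrary monoids. The toric face ring $\lim T$ has a $\Z^d$-graded decomposition \eqref{hochster} for $I=\mm$ if and only if $H^*_\mm(T_\sigma)\to H^*_\mm(T_{\partial\sigma})$ is zero for every $\sigma\in\Sigma$.
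\end{cor}

\begin{proof}
By Theorem \ref{sharp} it suffices to show that $V$ is faithful. The posets $(x,y)$ and $P_{>x}$ triangulate spheres. Hence $V_x$ and $e_xAe_y$, for $x\le y$, are one-dimensional. The dual of any maximal chain generates the top cohomology of such a sphere, so $\delta_{xy}$ is bijective whenever $y$ covers $x$. Composing along a saturated chain gives an element of $e_xAe_y$ that acts nontrivially on $V$, and this element spans $e_xAe_y$.
\end{proof}

Finally we decide when the decomposition of \cite{BBR} is a decomposition of modules. Over a complete local ring we write $\omega^q(N)$ for the Matlis dual of $H^q_\mm(N)$.

\begin{cor}\label{linear}
Let $(R,\mm)$ be a complete local ring containing a field $K$. Let $M$ be an acyclic $RP$-module whose stalks are nonzero finitely generated Cohen-Macaulay modules of dimension $d_x$, with $d_x<d_y$ for $x<y$. Put $N=\lim M$ and fix $i$.
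\begin{enumerate}
\item $\omega^q(\omega^i(N))\cong H^{i-q}(L_i)$ for all $q$.
\item $H^i_\mm(N)$ is isomorphic to $\bigoplus_x\rH^{i-d_x-1}(P_{>x};K)\otimes_KH^{d_x}_\mm(M_x)$ as an $R$-module if and only if the differential of $L_i$ is zero.
\end{enumerate}
If $M$ is an $RP$-algebra, the condition in {\rm(ii)} says that $\delta_{xy}$ vanishes on $\rH^{i-d_y-1}(P_{>y};K)$ whenever $x<y$ and $d_y=d_x+1$.
\end{cor}

\begin{proof}
Let $(-)^\dagger$ be duality with respect to a normalized dualizing complex. For a bounded complex $L$ of finitely generated modules, $L^{\dagger\dagger}\simeq L$, and $H^{-q}(L^\dagger)$ is the Matlis dual of $H^q_\mm(L)$ \cite[Chapter V]{Ha2}. Theorem \ref{strand} gives $L_i^\dagger\simeq\omega^i(N)[i]$. Hence $L_i\simeq\omega^i(N)^\dagger[-i]$, which is (i).

If the differential is zero, Theorem \ref{strand} gives the isomorphism in (ii). Conversely, assume that isomorphism. By biduality $\omega^q(\omega^{d_x}(M_x))$ is $M_x$ for $q=d_x$ and zero otherwise. So (i) gives $H^j(L_i)\cong L_i^j$ for all $j$. Suppose that the module of coboundaries in $L_i^j$ is nonzero, and let $\mathfrak p$ be one of its associated primes. Since $L_i^j$ is Cohen-Macaulay, $(L_i^j)_{\mathfrak p}$ has finite length. Then $H^j(L_i)_{\mathfrak p}$ has smaller length, a contradiction.

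The last assertion holds because a homomorphism of nonzero algebras is nonzero.
\end{proof}

\section{Homological algebra}\label{homalg}

This section concerns arbitrary complexes of $\Lambda P$-modules. The modules $S_x$ and $\Lambda_P$ have finite resolutions by finitely generated projectives. Hence $W(-)$ and $H^*(P,-)$ commute with direct sums.

\begin{lem}\label{split}
Let $F,X\in D$.
\begin{enumerate}
\item If $F$ is split, then $W(F)$ is projective, $\mu_F$ is bijective, the boundary maps of $F$ vanish, and $\Hom_D(F,X)\to\Hom_A(W(F),W(X))$ is bijective.
\item If $W(X)$ is projective, then $X$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to take $F=S_x$. Then $W(F)=e_xA$, the map $\mu_F$ is the isomorphism $e_xA\otimes_AV\to V_x$, and $\Hom_A(e_xA,W(X))=W(X)^0e_x=\Hom_D(S_x,X)$. The source of $\beta_y$ is zero for $y\ne x$, and its target is zero for $y=x$.

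(ii) The quotient $W(X)/W(X)A_+$ is projective over $\prod_x\Lambda$, so its part at each $x$ is a free $\Lambda$-module. Lift homogeneous bases to $W(X)e_x$. The lifts define a morphism $f\colon F\to X$ with $F$ split, and $W(f)$ is bijective modulo $A_+$. Since $A_+$ is nilpotent, $W(f)$ is surjective. It therefore splits, and its kernel $Z$ satisfies $Z=ZA_+$. So $Z=0$.

The cone $Y$ of $f$ thus has $W(Y)=0$. If $Y\neq0$, choose $y$ minimal with $H^*(Y_y)\ne0$. Then $H^*(P_{<y},Y)=0$, and \eqref{les} gives $W(Y)e_y\ne0$. This is a contradiction, so $f$ is an isomorphism.
\end{proof}

\begin{prop}\label{uct}
If $W(X)$ has projective dimension at most one, then there is an exact sequence, natural in $X$,
\[
0\to(W(X)\otimes_AV)^i\xrightarrow{\mu_X}H^i(P,X)\to\Tor^A_1(W(X),V)^{i+1}\to0 .
\]
\end{prop}

\begin{proof}
Homogeneous generators of the modules $W(X)e_x$ give a morphism $F_0\to X$ with $F_0$ split and $W(F_0)\to W(X)$ surjective. Complete it to a triangle $F_1\to F_0\to X\to F_1[1]$. Then
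\[
0\to W(F_1)\to W(F_0)\to W(X)\to0
\]
is exact. Hence $W(F_1)$ is projective, and $F_1$ is split by Lemma \ref{split}(ii). By Lemma \ref{split}(i), $\mu$ identifies $H^*(P,F_1)\to H^*(P,F_0)$ with $W(F_1)\otimes_AV\to W(F_0)\otimes_AV$. This map has cokernel $W(X)\otimes_AV$ and kernel $\Tor_1^A(W(X),V)$. The long exact cohomology sequence of the triangle now gives the claimed sequence.

Let $f\colon X\to X'$ be a morphism, with such a triangle chosen for $X'$ as well. Since $W(F_0)$ is projective, Lemma \ref{split}(i) lifts $f$ to a morphism $F_0\to F_0'$. Extend it to a morphism of triangles. The functor $W$ turns this into a map of projective resolutions over $W(f)$, which induces $\Tor_1^A(W(f),V)$. This proves naturality. For $f=\mathrm{id}$ it proves independence of the choices.
\end{proof}

Enumerate $P=\{x_1,\dots,x_n\}$ so that every set $\{x_1,\dots,x_r\}$ is open. Let $X_{(r)}\subseteq X$ be the subcomplex that agrees with $X$ on this set and is zero elsewhere. With $y=x_r$ we have exact sequences
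\begin{equation}\label{step}
0\to X_{(r-1)}\to X_{(r)}\to S_y\otimes_\Lambda X_y\to0 .
\end{equation}

\begin{prop}\label{filt}
Suppose that the boundary maps of $X$ vanish and that all intervals $(x,y)$ in $P$ have free homology over $\Lambda$. Then the modules $W(X_{(r)})$ form a filtration of $W(X)$ with quotients
\[
H^*(X_y)\otimes_\Lambda e_yA,\qquad y\in P.
\]
In particular, $W(X)$ has projective dimension at most one. If $\Lambda$ is a field, then $W(X)$ is projective and $X$ is split.
\end{prop}

\begin{proof}
Let $y=x_r$, and let $E$ be a finite resolution of $S$ by finitely generated projectives. Then $\Hom(E,S_y\otimes_\Lambda X_y)\cong X_y\otimes_\Lambda\Hom(E,S_y)$. The second factor is a bounded complex of free $\Lambda$-modules. Its cohomology $e_yA$ is free by the assumption on intervals. By the K\"unneth theorem,
\[
W(S_y\otimes_\Lambda X_y)=H^*(X_y)\otimes_\Lambda e_yA .
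\]
This $A$-module is generated by its part $H^*(X_y)\otimes e_y$ at $y$.

The part at $y$ of the map $W(X_{(r)})\to W(S_y\otimes_\Lambda X_y)$ is the map $\rho_y$ of $X_{(r)}$. The complexes $X_{(r)}$ and $X$ agree on $P_{\le y}$, so they have the same $\beta_y$, namely zero. By \eqref{les}, $\rho_y$ is surjective. Hence $W(X_{(r)})\to W(S_y\otimes_\Lambda X_y)$ is surjective, and $W$ takes \eqref{step} to a short exact sequence. This gives the filtration.

The $\Lambda$-module $H^*(X_y)$ has a free resolution of length at most one, and of length zero over a field. Tensoring it with the free $\Lambda$-module $e_yA$ gives a projective resolution of the quotient at $y$. The remaining assertions follow, the last by Lemma \ref{split}(ii).
\end{proof}

Over a field there is a smallest complex that computes sheaf cohomology.

\begin{lem}\label{minimal}
Let $\Lambda=K$ be a field. There are linear maps $\partial_{xy}\colon V_y^j\to V_x^{j+1}$ for $x<y$, depending only on $P$ and $K$, such that for every $KP$-module $M$
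\[
G^j(M)=\bigoplus_xV_x^j\otimes_KM_x,\qquad\partial=\sum_{x<y}\partial_{xy}\otimes M_{xy},
\]
is a complex. For a complex $X$ of $KP$-modules, the total complex of $G(X)$ computes $H^*(P,X)$. If $y$ covers $x$, then $\partial_{xy}=\delta_{xy}$.
\end{lem}

\begin{proof}
The $KP$-modules are the modules over the incidence algebra of $P$, which has finite dimension. Its simple modules are the $S_x$, with projective covers $K_{P_{\le x}}$. Let $E$ be the minimal projective resolution of $K_P$, which is finite, and put $G(M)=\Hom(E,M)$. By minimality $\Hom(E_j,S_x)=\Ext^j(K_P,S_x)=V_x^j$. Thus $E_j\cong\bigoplus_xK_{P_{\le x}}\otimes_K(V_x^j)^*$.

The space $\Hom(K_{P_{\le x}},K_{P_{\le y}})$ is spanned by the inclusion if $x\le y$, and is zero otherwise. By minimality the differential of $E$ has no components with $x=y$. This gives the form of $\partial$. For a cover, applying $G$ to $0\to S_x\to K_{\{x,y\}}\to S_y\to0$ shows that $\partial_{xy}$ is the connecting homomorphism.
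\end{proof}

\section{Local cohomology}\label{loco}

We now prove the theorems of Section \ref{results}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=\check C\otimes_RM$, so that $H^*(X_x)=H^*_I(M_x)$. Propositions \ref{filt} and \ref{uct} give the exact sequence. Every element of $R$ acts on $X$ as an endomorphism in $D$. By naturality the sequence is $R$-linear. The filtration of $W$ in Proposition \ref{filt} is $R$-linear because the $X_{(r)}$ are complexes of $RP$-modules.

The resolutions in the proof of Proposition \ref{filt} show that
\[
\Tor_s^A(H^*(X_y)\otimes_\Lambda e_yA,V)=\Tor_s^\Lambda(H^*(X_y),V_y).
\]
If all $V_y$ are free, these modules vanish for $s=1$. Then $\Tor_1^A(W,V)=0$, and the filtration of $W$ induces a filtration of $W\otimes_AV$ with quotients $H^*(X_y)\otimes_\Lambda V_y$. These are the quotients in the theorem.

In the graded case choose homogeneous generators of $I$. Then $X$ is the direct sum of its homogeneous components, and all constructions are compatible with the projections onto them.
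\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Again put $X=\check C\otimes_RM$. Proposition \ref{filt} and Lemma \ref{split} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i). Condition (i) passes to open subsets and to doubles. So it implies (iv), (v) and (vi) by Theorem \ref{main}.

Assume (iv), and take $U=P_{\le y}$. For $x<y$ the poset $U_{>x}$ is a cone. Hence the module $V$ of $U$ is spanned by the projection $K_U\to S_y$. The image of $\mu$ in $H^*(U,X)=H^*(X_y)$ is therefore the image of $\rho_y$. So $\rho_y$ is surjective and $\beta_y=0$.

For (v) and (vi), replace $X$ by one of its $\Z^d$-homogeneous components. Then all $H^*(X_x)$ have finite dimension. Put
\[
h(P)=\dim H^*(P,X),\qquad e(P)=\sum_{x\in P}\dim V_x\cdot\dim H^*(X_x).
\]
Let $\gamma_r$ be the connecting homomorphism of \eqref{step} for $H^*(P,-)$. The long exact sequences give
\begin{equation}\label{count}
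h(P)=e(P)-2\sum_r\rank\gamma_r .
\end{equation}
In particular $h\le e$ on every poset, and a Hochster decomposition implies equality.

Assume (v), and let $Q$ be the poset of the double at $y$. The Mayer-Vietoris sequence of $Q=Q_{\le y'}\cup Q_{\le y''}$ gives
\[
h(Q)=2\dim H^*(X_y)+h(P_{<y})-2\rank\beta_y .
\]
For $x<y$ the poset $Q_{>x}$ is the suspension of $(x,y)$. Hence
\[
e(Q)=2\dim H^*(X_y)+e(P_{<y}).
\]
Since $h(Q)=e(Q)$ and $h(P_{<y})\le e(P_{<y})$, we get $\beta_y=0$.

Finally assume (vi), with $V$ faithful. By \eqref{count} all $\gamma_r$ vanish. Suppose that (i) fails, and let $r$ be the least index such that $\beta_y\ne0$ for $y=x_r$. All boundary maps of $X_{(r-1)}$ vanish, so it is split by Proposition \ref{filt}. The object $S_y\otimes_KX_y$ is split too. Consider the connecting morphism
\[
\varepsilon\colon S_y\otimes_KX_y\to X_{(r-1)}[1]
\]
of \eqref{step}. It is nonzero, for otherwise $X_{(r)}$ would be split and $\beta_y$ would vanish. After choosing splittings, $\varepsilon$ is a nonzero matrix with entries in the spaces $e_xAe_y$. The map $\gamma_r$ is this matrix acting on copies of $V_y$. Since $V$ is faithful, $\gamma_r\ne0$, a contradiction.
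\end{proof}

\begin{proof}[Proof of Theorem \ref{strand}]
The complex $G=G(M)$ of Lemma \ref{minimal} consists of $R$-modules, and $\check C\otimes_RG$ is the total complex of $G(\check C\otimes_RM)$. So $H^*_I(P,M)=H^*_I(G)$.

Give the summand $V_x^j\otimes_KM_x$ the weight $j+d_x$. The component $\partial_{xy}\otimes M_{xy}$ changes the weight by $1-(d_y-d_x)\le0$. Hence the summands of weight at most $i$ form a subcomplex $G_i$. A component preserves the weight only if $d_y=d_x+1$. In that case $y$ covers $x$ and $\partial_{xy}=\delta_{xy}$. Therefore $G_i/G_{i-1}=L_i$, and in particular $L_i$ is a complex.

The complex $L_i$ has a finite filtration with quotients $V_x^j\otimes_KM_x[-j]$, where $j+d_x=i$. Each quotient has local cohomology only in degree $i$, and hence so does $L_i$. It follows that $H^n_I(G_{i-1})=0$ for $n\ge i$ and $H^n_I(G/G_i)=0$ for $n\le i$. The long exact sequences now show that both maps in
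\[
H^i_I(G)\longleftarrow H^i_I(G_i)\longrightarrow H^i_I(L_i)
\]
are isomorphisms. They are $R$-linear and natural in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Let $E$ be an injective resolution of the $RP$-module $M$. The stalk functors and $\lim$ have exact left adjoints, so they preserve injectives. Thus $E_x$ is an injective resolution of $M_x$. Since $M$ is acyclic, $\lim E$ is an injective resolution of $\lim M$.

The functor $\Hom_R(k,-)$ is right adjoint to the exact inclusion of $kP$-modules into $RP$-modules. Hence $X=\Hom_R(k,E)$ is a complex of injective $kP$-modules, and
\[
H^q(X_x)=\Ext^q_R(k,M_x),\qquad H^q(P,X)=\Ext^q_R(k,\lim M).
\]
We apply Lemma \ref{minimal} over the field $k$, and let $G$ be the total complex of $G(X)$. Put $t_x=\depth M_x$ and
\[
n=\min\{t_x+j:V_x^j\ne0\}.
\]
This is the number in the theorem. It is finite because $V_x^0\ne0$ for maximal $x$. The complex $G$ has a finite filtration with quotients $V_x^j\otimes_kX_x[-j]$, none of which has cohomology below degree $n$. So $\depth(\lim M)\ge n$.

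Among the pairs $(y,j)$ with $V_y^j\neq0$ and $t_y+j=n$, choose one with $y$ minimal. If $x<y$, then $t_x+j+1\le n$. So $V_x^{j+1}=0$, by the definition of $n$ and the choice of $y$. Consequently $G'=V_y^j\otimes_kX_y[-j]$ is a subcomplex of $G$. The quotient $G/G'$ is filtered by the remaining pieces, so $H^{n-1}(G/G')=0$. Hence
\[
H^n(G')=V_y^j\otimes_k\Ext_R^{t_y}(k,M_y)\ne0
\]
embeds in $H^n(G)=\Ext^n_R(k,\lim M)$. This proves $\depth(\lim M)=n$.
\end{proof}

\end{document}
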